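\documentclass[12pt,a4paper,leqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theoremA}{Theorem A}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{{\bf C}}
\newcommand{\B}{{\bf B}}
\newcommand{\D}{{\bf D}}
\newcommand{\R}{{\bf R}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\Id}{{\rm Id}}
\newcommand{\one}{{\bf 1}}
\newcommand{\pf}[1]{\medskip\noindent{\bf Proof of #1:}\par}

\title[Hardy spaces in different dimensions]{Isomorphisms between holomorphic Hardy spaces in different dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

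\begin{document}

\begin{abstract}
We prove that for every $0<p<\infty$ the Hardy space $H^p$ of a smooth bounded strictly pseudoconvex domain in $\C^n$ is isomorphic to the space $H^p$ of the unit disc. For the ball, this extends a theorem of Wojtaszczyk to $0<p<1$. One unitary operator gives the isomorphism for all $p$, and also for the holomorphic Triebel--Lizorkin spaces.
\end{abstract}
\maketitle

\section{Introduction}

Let $\Omega$ be a bounded strictly pseudoconvex domain in $\C^n$ with $C^\infty$ boundary $X$, and let $\sigma$ be the normalized surface measure on $X$. For $x\in X$ put $x_t=x-t\nu(x)$, where $\nu$ is the outer unit normal, and fix a small $t_0>0$. If $0<p<\infty$, the Hardy space $H^p(\Omega)$ consists of the holomorphic functions on $\Omega$ with
$$\|f\|_{H^p}^p=\sup_{0<t<t_0}\int_X|f(x_t)|^p\,d\sigma(x)<\infty .$$
This quantity is comparable to the one obtained from the boundary values of $f$, and we give $H^2(\Omega)$ the inner product of $L^2(\sigma)$.

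We study whether the linear topological structure of $H^p(\Omega)$ depends on the domain or on its dimension. For the unit ball $\B^n$ and the unit disc $\D$, the basic result is the following.

\begin{theorem}[\cite{W1}]\label{woj}
If $1\le p<\infty$, then $H^p(\B^n)$ is isomorphic to $H^p(\D)$.
\end{theorem}

Isomorphisms between these spaces were studied further by Wolniewicz \cite{Wol}, and the book \cite{Mu} is devoted to the case $p=1$. In other situations the dimension can be detected. The ball algebra is not isomorphic to the disc algebra when $n>1$ (see \cite{MP}). The Hardy spaces $H^p(\D^k)$ of the polydiscs are pairwise nonisomorphic, by \cite{Bo} if $p=1$ and by \cite{KLW} if $0<p<1$.

Theorem \ref{woj} leaves open the range $0<p<1$. There the spaces are not locally convex, and the number of vanishing moments needed to describe them grows with both $n$ and $1/p$. The structure of $H^p(\D)$ in this range is well understood (see \cite{W2}, \cite{W3}). As far as we know, however, the isomorphism has not been proved in this range, even for the ball.

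Our purpose is to prove it for all $p>0$ and all $\Omega$, with an operator that does not depend on $p$. The natural setting is the scale of holomorphic Triebel--Lizorkin spaces (see \cite{OF} for the ball). Write $\nabla_mf=\sum_{|\alpha|\le m}|\partial^\alpha f|$. Given $0<p,q<\infty$ and $s\in\R$, let $m$ be the least nonnegative integer greater than $s$. The space $HF^{pq}_s(\Omega)$ consists of the holomorphic functions for which
$$\|f\|_{HF^{pq}_s}=\Big\|\Big(\int_0^{2t_0}\big(t^{m-s}\nabla_mf(x_t)\big)^q\,\frac{dt}t\Big)^{1/q}\Big\|_{L^p(d\sigma(x))}<\infty .$$
The choice $q=2$ gives the Hardy--Sobolev spaces, with $HF^{p2}_0=H^p$. The choice $q=p$ gives the diagonal Besov spaces, which for $s<0$ are weighted Bergman spaces. The union of the scale is the space $A^{-\infty}(\Omega)$ of holomorphic functions of polynomial growth at the boundary. Our main result is the following.

\begin{theoremA}
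Let $\Omega\subset\C^n$, $n\ge2$, be a bounded strictly pseudoconvex domain with $C^\infty$ boundary. There is a linear bijection $U:A^{-\infty}(\Omega)\to A^{-\infty}(\D)$ with the following properties:
\begin{itemize}
\item[(i)] $U$ is a unitary operator from $H^2(\Omega)$ onto $H^2(\D)$.
\item[(ii)] For every $0<p<\infty$, $U$ is an isomorphism from $H^p(\Omega)$ onto $H^p(\D)$.
\item[(iii)] For every $0<p,q<\infty$ and $s\in\R$, $U$ is an isomorphism from $HF^{pq}_s(\Omega)$ onto $HF^{pq}_{s/n}(\D)$.
\end{itemize}
\end{theoremA}

We compare both scales with the sequence spaces of Frazier and Jawerth \cite{FJ} on the interval $[0,1)$. We construct a Parseval frame and an orthonormal system in $H^2(\Omega)$, both indexed by the dyadic intervals and both rapidly decreasing away from points of $X$. The frame embeds the function spaces in the sequence spaces, and the orthonormal system gives embeddings in the opposite direction. A version of Pe\l czy\'nski's decomposition method \cite{Pe} which uses only partial isometries combines the two into one unitary operator.

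The construction of frames from a spectral decomposition follows a known pattern (see \cite{FJ}, \cite{CKP}). On a general domain we take the required kernel asymptotics from \cite{HHMS}. For the ball they are elementary, and that paper is not needed.

Section 2 contains the geometry of $X$ and the choice of the points attached to the dyadic intervals. In Section 3 we show that localized families of holomorphic functions define bounded operators on the whole scale. The two families are constructed in Section 4. In Section 5 we prove Theorem A and give some consequences.

We write $A\preceq B$ if $A\le CB$ with a constant $C$ independent of the functions, points and scales involved, and $A\simeq B$ if $A\preceq B\preceq A$. From now on $\Omega$ is either a domain as in Theorem A or the disc, in which case $n=1$.

\section{Dyadic nets in $\partial\Omega$}

Let $\delta(z)$ be the distance from $z$ to $X$, and let $\pi(z)\in X$ be a nearest point. We take $t_0$ so small that $(x,t)\mapsto x_t$ is a diffeomorphism of $X\times[0,4t_0]$ onto $\{z\in\overline\Omega:\delta(z)\le4t_0\}$. On $X$ we use the nonisotropic pseudodistance
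$$d(x,y)=|\langle x-y,\nu(x)\rangle|+|\langle x-y,\nu(y)\rangle|+|x-y|^2,$$
where the brackets denote the Hermitian product. It satisfies the triangle inequality up to a constant $\kappa\ge1$, and $|x-y|^2\le d(x,y)\preceq|x-y|$. Its balls satisfy $\sigma(B(x,r))\simeq r^n$ for $0<r\preceq1$. For $z\in\overline\Omega$ and $y\in X$ we put
$$d(z,y)=\delta(z)+d(\pi(z),y).$$

Let $A^\infty$ be the space of holomorphic functions smooth on $\overline\Omega$, and let $\|f\|_{(k)}=\sup_\Omega\delta^k|f|$. We collect three classical facts.

\begin{lemma}\label{classical}
\begin{itemize}
\item[(i)] For each $y\in X$ there is $\Phi(\cdot,y)\in A^\infty$ such that $|\Phi(z,y)|\simeq d(z,y)$ on $\overline\Omega\times X$.
\item[(ii)] If $r>0$, $f$ is holomorphic and $\delta(z)\le t_0$, then
$$|f(z)|^r\preceq\delta(z)^{-n}\int_{B(\pi(z),C\delta(z))}\int_{\delta(z)/2}^{2\delta(z)}|f(y_t)|^r\,\frac{dt}t\,d\sigma(y).$$
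\item[(iii)] For each $k\geq 0$ there is $k'$ such that every holomorphic $f$ with $\|f\|_{(k)}<\infty$ is a limit of functions of $A^\infty$ in the norm $\|\cdot\|_{(k')}$.
\end{itemize}
\end{lemma}
\pf{Lemma \ref{classical}}
In (i), $\Phi$ is the Henkin--Ram\'{\i}rez support function (see \cite{Fo}, \cite{Ra}). Part (ii) is the submean value inequality on a polydisc centered at $z$, of radius $c\delta(z)$ in the complex normal direction and $c\delta(z)^{1/2}$ in the complex tangential directions (see \cite{St}).

For (iii), fix an integer $N>k$. The weighted reproducing formula of \cite{BA} has the form
$$f(z)=\int_\Omega f(\zeta)\delta(\zeta)^NK(z,\zeta)\,dv(\zeta),$$
where $K(\cdot,\zeta)\in A^\infty$ locally uniformly in $\zeta\in\Omega$, and $|K(z,\zeta)|\preceq\delta(z)^{-n-1-N}$. Integrating only over $\{\delta>\varepsilon\}$ we obtain $f_\varepsilon\in A^\infty$ with $\|f-f_\varepsilon\|_{(n+1+N)}\preceq\varepsilon\|f\|_{(k)}$.\qed

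\medskip
Let $\cM$ be the Hardy--Littlewood maximal operator, on $X$ or on $[0,1)$, and let $\cM_rh=(\cM|h|^r)^{1/r}$. The Fefferman--Stein inequality (see \cite{GLY} for spaces of homogeneous type) says that for $0<r<\min(p,q)$,
\begin{equation}\label{FS}
\Big\|\Big(\sum_i(\cM_rh_i)^q\Big)^{1/q}\Big\|_{L^p}\preceq\Big\|\Big(\sum_i|h_i|^q\Big)^{1/q}\Big\|_{L^p}.
\end{equation}

We denote by $\cD$ the family of dyadic subintervals of $[0,1)$, and by $\cD_j$ those of length $2^{-j}$. We put $\ell_j=2^{-j/n}$, so that a ball of radius $\ell_j$ in $X$ has measure comparable to the length of an interval of $\cD_j$.

\begin{definition}
For $0<p,q<\infty$ and $u\in\R$, $f^{pq}_u$ is the space of sequences $c=(c_I)_{I\in\cD}$ such that
$$\|c\|_{f^{pq}_u}=\Big\|\Big(\sum_{I\in\cD}\big(|I|^{-u-1/2}|c_I|\big)^q\one_I\Big)^{1/q}\Big\|_{L^p[0,1)}<\infty .$$
\end{definition}

The finitely supported sequences are dense in each of these spaces, and $f^{22}_0=\ell^2(\cD)$. Their union consists of the sequences of polynomial growth in $1/|I|$. Each such sequence belongs to $f^{22}_u$ for some $u$.

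\begin{lemma}\label{net}
There are points $x_I\in X$, $I\in\cD$, and constants $c,C>0$ such that:
\begin{itemize}
\item[(i)] For each $j$, the points $x_I$, $I\in\cD_j$, are at mutual distance at least $c\ell_j$, and the balls $B(x_I,C\ell_j)$ cover $X$.
\item[(ii)] If $B_I=B(x_I,\ell_j)$ for $I\in\cD_j$, then for $0<p,q<\infty$ and $a_I\ge0$,
$$\Big\|\Big(\sum_Ia_I^q\one_I\Big)^{1/q}\Big\|_{L^p[0,1)}\simeq\Big\|\Big(\sum_Ia_I^q\one_{B_I}\Big)^{1/q}\Big\|_{L^p(\sigma)}.$$
\end{itemize}
\end{lemma}
\pf{Lemma \ref{net}}
By \cite{Ch}, \cite{HK}, there are $0<\vartheta<1$ and nested Borel partitions $\cQ_k$, $k\ge0$, of $X$, with $\cQ_0=\{X\}$, such that each cube $Q\in\cQ_k$ satisfies
$$B(y_Q,c_1\vartheta^k)\subset Q\subset B(y_Q,C_1\vartheta^k)$$
for some point $y_Q$. Assign to each $Q$ a half-open interval $J_Q$ of length $\sigma(Q)$, in such a way that $J_X=[0,1)$ and the intervals of the children of $Q$ form a partition of $J_Q$.

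Let $k(j)$ be the first $k$ for which all the cubes of $\cQ_k$ have measure at most $2^{-j-1}$. Then $\vartheta^{k(j)}\simeq\ell_j$. For $I\in\cD_j$, let $Q(I)\in\cQ_{k(j)}$ be the cube whose interval contains the midpoint of $I$, and put $x_I=y_{Q(I)}$. We have $J_{Q(I)}\subset I$. Different intervals of $\cD_j$ therefore give different cubes, and the separation follows.

For the covering property we may assume $j\ge1$. Let $k'$ be the last $k$ for which all the cubes of $\cQ_k$ have measure at least $2^{1-j}$. Again $\vartheta^{k'}\simeq\ell_j$. If $Q\in\cQ_{k'}$, then $J_Q$ contains some $I\in\cD_j$, and so $x_I\in Q(I)\subset Q$. This proves (i).

Finite sums $\sum a_I^q\one_{Q(I)}$ and $\sum a_I^q\one_{J_{Q(I)}}$ have the same distribution. Moreover,
$$\one_{J_{Q(I)}}\le\one_I\preceq\cM_r\one_{J_{Q(I)}},\qquad \one_{B_I}\preceq\cM_r\one_{Q(I)},\qquad\one_{Q(I)}\preceq\cM_r\one_{B_I}.$$
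Now (ii) follows from (\ref{FS}) and monotone convergence.\qed

\medskip
We fix these points for the rest of the paper, and we write
$$w_j(z,y)=1+d(z,y)/\ell_j.$$
For each $j$ the balls $B_I$, $I\in\cD_j$, have bounded overlap. As in \cite{FJ}, it follows that for $0<r\le1$, $M>n/r$, $a_I\ge0$ and $x\in X$,
\begin{equation}\label{discretemax}
\sum_{I\in\cD_j}a_Iw_j(x,x_I)^{-M}\preceq\cM_r\Big(\sum_{I\in\cD_j}a_I\one_{B_I}\Big)(x).
\end{equation}
Indeed, if we sum over the intervals with $w_j(x,x_I)\le2^k$, then $\sum a_I\le(\sum a_I^r)^{1/r}$, and this is at most a constant times $2^{kn/r}$ times the right hand side.

In the next definition, either $\mu_j=\sigma$ for all $j$, or $\mu_j$ is the counting measure on $\{x_I:I\in\cD_j\}$ for all $j$. We identify an integral operator on $L^2(\mu_j)$ with its kernel.

\begin{definition}
For a kernel $T_j$, let $\|T_j\|_M$ be the larger of
$$\sup_x\int|T_j(x,y)|w_j(x,y)^Md\mu_j(y),\qquad\sup_y\int|T_j(x,y)|w_j(x,y)^Md\mu_j(x).$$
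A sequence $(T_j)_{j\ge0}$ is \emph{local} if $\sup_j\|T_j\|_M<\infty$ for every $M\ge0$.
\end{definition}

The quantity $\|\cdot\|_0$ is submultiplicative and dominates the operator norm on $L^2(\mu_j)$. Sums, products and adjoints of local sequences are local. The following lemma is a simple form of a principle of Jaffard \cite{Ja}. Its point is that smallness is needed only for $M=0$, which will allow one construction to serve all $p>0$.

\begin{lemma}\label{series}
If $(T_j)$ is local, $\|T_j\|_0\le1/2$ for all $j$, and $(b_m)$ is bounded, then the sequence $\big(\sum_{m\ge1}b_mT_j^m\big)_j$ is local.
\end{lemma}
\pf{Lemma \ref{series}}
Let $\gamma=\log_2(2\kappa)$. Splitting a chain of points repeatedly into halves gives
$$d(y_0,y_m)\preceq m^\gamma\max_id(y_{i-1},y_i).$$
Hence $w_j(y_0,y_m)^M\preceq m^{\gamma M}\sum_iw_j(y_{i-1},y_i)^M$, and
$$\|T_j^m\|_M\preceq m^{\gamma M+1}\|T_j\|_M\|T_j\|_0^{m-1}.$$
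The right hand side is summable in $m$, uniformly in $j$.\qed

\section{Holomorphic Triebel--Lizorkin spaces}

In this section we fix $p,q,s$, an integer $m\geq 0$ with $m>s$, and $0<r<\min(1,p,q)$. We put $a=n/r$. Divide $\Omega$ into the layers
$$\Omega_0=\{\delta>t_0\ell_1\},\qquad\Omega_i=\{t_0\ell_{i+1}<\delta\le t_0\ell_i\},\quad i\ge1,$$
so that $\delta\simeq\ell_i$ on $\Omega_i$. We use the maximal functions of Peetre type
$$f_i^*(x)=\sup_{z\in\Omega_i}\nabla_mf(z)\,w_i(\pi(z),x)^{-a},\qquad x\in X.$$

\begin{lemma}\label{peetre}
If $f$ is holomorphic in $\Omega$, then
$$\|f\|_{HF^{pq}_s}\simeq\Big\|\Big(\sum_{i\ge0}(\ell_i^{m-s}f_i^*)^q\Big)^{1/q}\Big\|_{L^p(\sigma)}.$$
\end{lemma}
\pf{Lemma \ref{peetre}}
The inequality $\preceq$ holds because $\nabla_mf(x_t)\le f_i^*(x)$ when $x_t\in\Omega_i$. For the converse, put
$$g_i(y)=\Big(\int_{t_0\ell_{i+1}/2}^{2t_0\ell_i}\nabla_mf(y_t)^q\,\frac{dt}t\Big)^{1/q}.$$
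Let $z\in\Omega_i$ with $\delta(z)\le t_0$. We apply Lemma \ref{classical}(ii) to the derivatives of $f$, and then H\"older's inequality in $t$. This gives
$$\nabla_mf(z)^r\preceq\ell_i^{-n}\int_{B(\pi(z),C\ell_i)}g_i^r\,d\sigma\preceq w_i(\pi(z),x)^n\cM(g_i^r)(x).$$
The points with $\delta(z)>t_0$ are controlled by those with $\delta(z)=t_0$, by the maximum principle and because $w_0\simeq1$. Thus $f_i^*\preceq\cM_rg_i$. The intervals of integration defining the $g_i$ have bounded overlap, so (\ref{FS}) finishes the proof.\qed

\medskip
For $z\in\Omega_i$ we have $\nabla_mf(z)\preceq f_i^*$ on $B(\pi(z),\ell_i)$. Therefore
\begin{equation}\label{growth}
\nabla_mf(z)\preceq\delta(z)^{s-m-n/p}\|f\|_{HF^{pq}_s}.
\end{equation}
In particular, convergence in $HF^{pq}_s$ implies locally uniform convergence, and the space is complete by Fatou's lemma. In the other direction, Cauchy's estimates give
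\begin{equation}\label{growth2}
\|f\|_{HF^{22}_{s'}}\preceq\|f\|_{(k)}\qquad\text{if }s'<-k\le0 .
\end{equation}
This shows that the union of the scale is $A^{-\infty}$.

The next identification is well known. We include a short derivation to make clear that it holds for all $p>0$.

\begin{lemma}\label{hardy}
For $0<p<\infty$, $HF^{p2}_0(\Omega)=H^p(\Omega)$ with equivalent quasinorms.
\end{lemma}
\pf{Lemma \ref{hardy}}
Here $m=1$. Let $\Gamma(x)=\{z\in\Omega:|z-x|<2\delta(z)\}$, and put
$$\mathcal Nf(x)=\sup_{\Gamma(x)}|f|,\qquad \mathcal Af(x)^2=\int_{\Gamma(x)}|\nabla f|^2\delta^{2-2n}\,dv.$$
Fix $z_0\in\Omega_0$. The maximal theorem for holomorphic functions \cite{St} and the area theorem for harmonic functions \cite{Da} hold for all $0<p<\infty$, and they give
$$\|f\|_{H^p}\simeq\|\mathcal Nf\|_{L^p}\simeq|f(z_0)|+\|\mathcal Af\|_{L^p}.$$
The set $\Gamma(x)\cap\Omega_i$ has volume $\preceq\ell_i^{2n}$, and its points satisfy $d(\pi(z),x)\preceq\ell_i$. Hence
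$$|f(z_0)|^2+\mathcal Af(x)^2\preceq\sum_i(\ell_if_i^*(x))^2,$$
and Lemma \ref{peetre} gives $\|f\|_{H^p}\preceq\|f\|_{HF^{p2}_0}$.

Conversely, the Euclidean ball of center $x_t$ and radius $t/4$ lies in $\Gamma(x)$. The submean value inequality on these balls gives
$$\int_0^{2t_0}(t\nabla_1f(x_t))^2\,\frac{dt}t\preceq\mathcal Nf(x)^2+\mathcal Af(x)^2.\qed$$

We also need to pair functions of polynomial growth with smooth ones.

\begin{lemma}\label{pairing}
If $N\ge0$ is an integer and $f,\psi\in A^\infty$, then
\begin{equation}\label{green}
|\langle f,\psi\rangle|=\Big|\int_Xf\overline\psi\,d\sigma\Big|\preceq\int_\Omega\nabla_mf\;\nabla_{N+1}\psi\;\delta^{m+N}\,dv.
\end{equation}
\end{lemma}
\pf{Lemma \ref{pairing}}
Take $\varrho\in C^\infty(\overline\Omega)$, positive in $\Omega$ and equal to $\delta$ near $X$. Take also a smooth vector field $Z$ of type $(1,0)$ with $Z\varrho=1$ near $X$. If $h\in C^\infty(\overline\Omega)$, the divergence theorem shows that $\int_Xh\,d\sigma$ is a fixed multiple of $\int_\Omega{\rm div}(h\overline Z)\,dv$. It also shows that for $Y=Z$ or $Y=\overline Z$, and $k\ge0$,
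$$\int_\Omega h\varrho^k\,dv=\int_\Omega\Big(\frac{1-Y\varrho}\varrho\,h-\frac{{\rm div}(hY)}{k+1}\Big)\varrho^{k+1}\,dv.$$
The coefficient $(1-Y\varrho)/\varrho$ is smooth on $\overline\Omega$. Starting from $h=f\overline\psi$, use the first identity once, and then the second one $N$ times with $\overline Z$ and $m$ times with $Z$. Since $\overline Z$ annihilates holomorphic functions and $Z$ annihilates antiholomorphic ones, at most $m$ derivatives fall on $f$ and at most $N+1$ on $\overline\psi$.\qed

\medskip
Let $f\in A^{-\infty}$, and choose $f_\iota\in A^\infty$ converging to $f$ in some norm $\|\cdot\|_{(k')}$, as in Lemma \ref{classical}(iii). By (\ref{green}) with $N\ge k'$ and Cauchy's estimates, $\langle f_\iota,\psi\rangle$ has a limit that does not depend on the approximating sequence. We call it $\langle f,\psi\rangle$. It is the usual inner product when $f\in H^2$, since $A^\infty$ is dense in $H^2$. By (\ref{growth}), inequality (\ref{green}) holds for all $f\in HF^{pq}_s$ once $N$ exceeds a number depending only on $\Omega,p,s,m$.

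\begin{definition}
A family $\psi=(\psi_I)_{I\in\cD}$ in $A^\infty$ is \emph{localized} if for every multiindex $\alpha$ and every $M$,
\begin{equation}\label{localized}
|\partial^\alpha\psi_I(z)|\le C_{\alpha,M}\,\ell_j^{-n/2-|\alpha|}\,w_j(z,x_I)^{-M},\qquad I\in\cD_j,\ z\in\overline\Omega.
\end{equation}
For such a family we put
$$V_\psi f=(\langle f,\psi_I\rangle)_{I\in\cD},\qquad V_\psi^*c=\sum_Ic_I\psi_I.$$
\end{definition}

It is enough to check (\ref{localized}) for $z\in X$. The estimate in $\Omega$ then follows from the maximum principle, applied to $\partial^\alpha\psi_I$ and to $\Phi(\cdot,x_I)^M\partial^\alpha\psi_I$ with $M$ an integer. This interior decay takes the place of vanishing moments.

\begin{theorem}\label{bounded}
If $\psi$ is localized, then the operators
$$V_\psi:HF^{pq}_s(\Omega)\to f^{pq}_{s/n},\qquad V_\psi^*:f^{pq}_{s/n}\to HF^{pq}_s(\Omega)$$
are bounded for all $0<p,q<\infty$ and $s\in\R$.
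\end{theorem}
\pf{Theorem \ref{bounded}}
For a sequence $c$, put
$$h_j=\sum_{I\in\cD_j}\ell_j^{-s-n/2}|c_I|\one_{B_I}.$$
By Lemma \ref{net}(ii) and the bounded overlap of the balls,
$$\|c\|_{f^{pq}_{s/n}}\simeq\Big\|\Big(\sum_jh_j^q\Big)^{1/q}\Big\|_{L^p(\sigma)}.$$
We write $\tau=\ell_i/\ell_j=2^{(j-i)/n}$. We will use that convolution with $2^{-\varepsilon|i|}$ is bounded on $\ell^q$ for all $\varepsilon,q>0$.

Let first $c=V_\psi f$, $I\in\cD_j$ and $x\in B_I$. Then $w_j(z,x_I)\simeq w_j(z,x)$. For $z\in\Omega_i$ we have
$$w_i(\pi(z),x)\preceq d(z,x)/\ell_i\le\tau^{-1}w_j(z,x),$$
and so $\nabla_mf(z)\preceq\tau^{-a}w_j(z,x)^af_i^*(x)$. Moreover, if $M'=M-a-n-1>0$, then
$$\int_{\Omega_i}w_j(z,x)^{a-M}\,dv(z)\preceq\ell_i\ell_j^n(1+\tau)^{-M'}.$$
Inserting these estimates and (\ref{localized}) in (\ref{green}), we obtain
$$\ell_j^{-s-n/2}|c_I|\preceq\sum_{i\ge0}\tau^{N+1-a+s}(1+\tau)^{-M'}\,\ell_i^{m-s}f_i^*(x).$$
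Choose $N\geq a-s$ large enough for (\ref{green}) to hold, and then $M$ so that $M'\ge N+2-a+s$. It follows that
$$h_j\preceq\sum_i2^{-|i-j|/n}\ell_i^{m-s}f_i^*.$$
The boundedness of $V_\psi$ is now a consequence of Lemma \ref{peetre}.

Next let $c$ be finitely supported and $f=V_\psi^*c$. Suppose $0<t<2t_0$ and $x_t\in\Omega_i$. Then $w_j(x_t,x_I)^2\succeq(1+\tau)w_j(x,x_I)$. By (\ref{localized}) and (\ref{discretemax}), with $M$ large,
$$t^{m-s}\nabla_mf(x_t)\preceq\sum_{j\ge0}\tau^{m-s}(1+\tau)^{-M}\cM_rh_j(x)\preceq\sum_{j\ge0}2^{-\varepsilon|i-j|}\cM_rh_j(x),$$
where $\varepsilon=(m-s)/n>0$. Hence (\ref{FS}) gives $\|f\|_{HF^{pq}_s}\preceq\|c\|_{f^{pq}_{s/n}}$. By density, for every $c\in f^{pq}_{s/n}$ the series $V^*_\psi c$ converges in $HF^{pq}_s$, hence locally uniformly, and satisfies the same bound.\qed

\medskip
Taking $p=q=2$ and $s=0$, we see that $V_\psi$ and $V_\psi^*$ are mutually adjoint bounded operators between $H^2(\Omega)$ and $\ell^2(\cD)$.

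\section{Localized frames and orthonormal systems}

Let $\Pi:L^2(\sigma)\to H^2(\Omega)$ be the Szeg\H o projection. If $\Omega$ is a ball or the disc, let $D=\Id+R$, where $R$ is the radial derivative. Otherwise let $D=\Pi(\Id-\Delta_X)^{1/2}\Pi$, where $\Delta_X$ is the Laplace--Beltrami operator of $X$. This is an elliptic Toeplitz operator of order one. In both cases $H^2(\Omega)$ has an orthonormal basis of eigenfunctions of $D$ which belong to $A^\infty$, and the eigenvalues are at least $1$ and tend to infinity (see \cite{BG}).

For a real function $\chi\in C_c^\infty(0,\infty)$ and $k>0$, let $K^\chi_k(x,y)$ be the kernel of $\chi(D/k)\Pi$. On a general domain we use the following special case of Theorem 1.1 and Corollary 1.2 of \cite{HHMS}. The hypothesis made there, that the Kohn Laplacian has closed range, holds because $X$ is embedded in $\C^n$.

\begin{theorem}[\cite{HHMS}]\label{hhms}
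Let $n\ge2$ and $D=\Pi(\Id-\Delta_X)^{1/2}\Pi$. In a coordinate patch of $X$, let $\varphi(x,y)$ be the phase function of the Boutet de Monvel--Sj\"ostrand representation of $\Pi$. Then, for $k$ large,
$$K_k^\chi(x,y)=\int_0^\infty e^{ikt\varphi(x,y)}A(x,y,t,k)\,dt+O(k^{-\infty}).$$
Here $A$ vanishes for $t$ outside a fixed compact subset of $(0,\infty)$, and all its derivatives in $(x,y,t)$ are $O(k^n)$, locally uniformly. Away from the diagonal, $K^\chi_k=O(k^{-\infty})$. Both remainder estimates hold for all derivatives. Finally, $k^{-n}K_k^\chi(x,x)$ converges uniformly to $b(x)\int\chi(t)t^{n-1}dt$, where $b$ is a positive smooth function.
\end{theorem}

The phase of \cite{BS} is, near the diagonal, $-i$ times an almost analytic polarization of a strictly plurisubharmonic defining function. Hence
\begin{equation}\label{phase}
{\rm Im}\,\varphi\ge0,\qquad|\varphi(x,y)|\simeq d(x,y),\qquad d_x\varphi(x,x)=\xi_x,
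\end{equation}
where $\xi$ is a contact form of $X$.

\begin{lemma}\label{kernel}
For all $\alpha$ and $M$, all $k>0$ and all $x,x',y\in X$:
\begin{itemize}
\item[(i)] $|\partial_x^\alpha K_k^\chi(x,y)|\preceq k^{n+|\alpha|}(1+kd(x,y))^{-M}$, where the derivatives are those of the holomorphic function $K^\chi_k(\cdot,y)$.
\item[(ii)] If $kd(x,x')\le1$, then
$$|K_k^\chi(x,y)-K_k^\chi(x',y)|\preceq(kd(x,x'))^{1/2}\,k^n(1+kd(x,y))^{-M}.$$
\item[(iii)] If $\chi\ge0$ is not identically zero, then $K_k^\chi(x,x)\simeq k^n$ for $k$ large.
\end{itemize}
\end{lemma}
\pf{Lemma \ref{kernel}}
The kernel vanishes for small $k$. For $k$ in a compact subset of $(0,\infty)$ it involves only a fixed finite set of smooth eigenfunctions. So we may assume that $k$ is large.

Suppose first that $\Omega$ is the ball or the disc. Then $d(x,y)\simeq|1-\langle x,y\rangle|$, and $K_k^\chi(x,y)=F(\langle x,y\rangle)$, where
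$$F(\zeta)=\sum_{l\ge0}\chi\Big(\frac{l+1}k\Big)\binom{l+n-1}{n-1}\zeta^l.$$
This gives (iii). The polynomial $(1-\zeta)^MF^{(h)}(\zeta)$ has $O(k)$ nonzero coefficients. They are differences of order $M$ of the coefficients of $F^{(h)}$, so they are $O(k^{n-1+h-M})$. Therefore
$$|F^{(h)}(\zeta)|\preceq k^{n+h}(1+k|1-\zeta|)^{-M},\qquad|\zeta|\le1,$$
and (i) follows. If $kd(x,x')\le1$, then
$$k|\langle x-x',y\rangle|\le k|\langle x-x',x\rangle|+k|x-x'||x-y|\preceq(kd(x,x'))^{1/2}(1+kd(x,y))^{1/2}.$$
In particular $1+k|1-\zeta|\simeq1+kd(x,y)$ on the segment joining $\langle x,y\rangle$ to $\langle x',y\rangle$. Integrating $F'$ on this segment gives (ii).

For a general domain, (iii) is contained in Theorem \ref{hhms}, and we only need to consider points of one patch. Integration by parts in $t$ and (\ref{phase}) show that the integral in that theorem is $O(k^n(1+kd(x,y))^{-M})$. The same holds for any amplitude with the same properties as $A$. Each tangential derivative in $x$ produces such an amplitude multiplied by $k$. With the notation of Lemma \ref{pairing}, $\partial/\partial z_h$ acts on holomorphic functions as the field $\partial/\partial z_h-(\partial\varrho/\partial z_h)\overline Z$, which is tangent to $X$. This proves (i).

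In the coordinates of the patch, $d(x,x')\simeq|\xi_x(v)|+|v|^2$, where $v=x'-x$. If $x''$ lies on the segment from $x$ to $x'$, then $d(x,x'')\preceq d(x,x')$. By (\ref{phase}), the derivative of $\varphi(\cdot,y)$ along $v$ satisfies
$$|\partial_v\varphi(x'',y)|\preceq|\xi_{x''}(v)|+|v||x''-y|\preceq d(x,x')+d(x,x')^{1/2}d(x'',y)^{1/2}.$$
Since
$$|\partial_vK_k^\chi(x'',y)|\preceq(k|\partial_v\varphi(x'',y)|+|v|)\,k^n(1+kd(x'',y))^{-M},$$
integration along the segment gives (ii).\qed

\begin{proposition}\label{frame}
There is a localized family $\psi$ such that
$$\sum_{I\in\cD}|\langle f,\psi_I\rangle|^2=\|f\|^2_{L^2(\sigma)},\qquad f\in H^2(\Omega).$$
\end{proposition}
\pf{Proposition \ref{frame}}
Choose real functions $\theta,\chi\in C_c^\infty(0,\infty)$ such that $\theta$ is supported in $[1/2,2]$, $\chi=1$ on $[1/2,2]$, and $\sum_{j\in\Z}\theta(2^{-j/n}t)^2=1$ for $t>0$. Let $0<\varepsilon\le1/2$, to be fixed below, and put
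$$k_j=\varepsilon/\ell_j,\qquad\theta_j=\theta(D/k_j)\Pi,\qquad\chi_j=\chi(D/k_j)\Pi.$$
Since $D\ge1$, we have $\sum_{j\ge0}\theta_j^2=\Pi$. Also $\chi_j\theta_j=\theta_j$.

Assign each point of $X$ to a nearest $x_I$, $I\in\cD_j$, breaking ties by a fixed order. By Lemma \ref{net}(i), this gives a partition of $X$ into Borel sets $X_I$ with
$$B(x_I,c'\ell_j)\subset X_I\subset B(x_I,C\ell_j).$$
Let $e_I=\sigma(X_I)^{-1/2}\one_{X_I}$, and let $E_j$ be the orthogonal projection of $L^2(\sigma)$ onto the span of the $e_I$, $I\in\cD_j$. The sequence $(E_j)$ is local, and $\|E_j\|_0=1$.

Put $G_j=(\Id-E_j)\chi_j$. For $x\in X_I$, its kernel is the mean over $x'\in X_I$ of $K^\chi_{k_j}(x,y)-K^\chi_{k_j}(x',y)$. For small $\varepsilon$, Lemma \ref{kernel}(ii) gives
$$|G_j(x,y)|\le C_M\,\varepsilon^{1/2}k_j^n(1+k_jd(x,y))^{-M},$$
with $C_M$ independent of $\varepsilon$. We fix $\varepsilon$ so small that $\|G_j\|_0\le1/4$ for all $j$. The sequence $(G_j)$ is local. By Lemma \ref{series}, so is
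$$Y_j=\sum_{m\ge1}G_j^mE_j,$$
and $\|Y_j\|_0\le1/3$. Since $Y_j^*Y_j=E_jY_j^*Y_jE_j$, the positive square root of $E_j+Y_j^*Y_j$ is
$$T_j=E_j+\sum_{m\ge1}\binom{1/2}m(Y_j^*Y_j)^m.$$
The sequence $(T_j)$ is local, again by Lemma \ref{series}, and $T_j=E_jT_j$. We define
$$\psi_I=\theta_jT_je_I,\qquad I\in\cD_j.$$

Let $f\in H^2$ and $g=\theta_jf$. Since $\chi_jg=g$,
$$(\Id-E_j)g=G_jg=G_jE_jg+G_j(\Id-E_j)g.$$
Iteration gives $(\Id-E_j)g=Y_jg$. Consequently, with norms in $L^2(\sigma)$,
$$\|g\|^2=\|E_jg\|^2+\|Y_jg\|^2=\|T_jg\|^2=\sum_{I\in\cD_j}|\langle T_jg,e_I\rangle|^2=\sum_{I\in\cD_j}|\langle f,\psi_I\rangle|^2.$$
Summing in $j$ we obtain the required identity.

Finally, $e_I$ is supported in $B(x_I,C\ell_j)$ and $\|e_I\|_{L^1}\simeq\ell_j^{n/2}$. Hence
$$\int_X|T_je_I(y)|w_j(y,x_I)^M\,d\sigma(y)\preceq\ell_j^{n/2}.$$
Combining this with Lemma \ref{kernel}(i) for $\theta$ and the inequality $w_j(x,x_I)\preceq w_j(x,y)w_j(y,x_I)$, we get (\ref{localized}) on $X$.\qed

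\medskip
The frame was obtained by sampling frequencies much smaller than $1/\ell_j$. Frequencies much larger than $1/\ell_j$ give an orthonormal system on the same points.

\begin{proposition}\label{orthonormal}
There is a localized family $\omega$ which is orthonormal in $H^2(\Omega)$.
\end{proposition}
\pf{Proposition \ref{orthonormal}}
Take a nonzero $\eta\ge0$ in $C_c^\infty(1,2^{1/n})$, and put $k_j=\Lambda/\ell_j$ with $\Lambda$ large. For $I,J\in\cD_j$,
$$\langle K^\eta_{k_j}(\cdot,x_I),K^\eta_{k_j}(\cdot,x_J)\rangle=K^{\eta^2}_{k_j}(x_J,x_I).$$
By Lemma \ref{kernel}(iii), the norm of $K^\eta_{k_j}(\cdot,x_I)$ is comparable to $k_j^{n/2}$. Let $u_I$ be this function divided by its norm. The family $(u_I)$ is localized by Lemma \ref{kernel}(i). Functions of different generations are orthogonal, because $u_I$ lies in the spectral subspace of $D$ corresponding to $(k_j,k_{j+1})$.

Write the Gram matrix $(\langle u_I,u_J\rangle)_{J,I\in\cD_j}$ as $\Id+H_j$. The diagonal of $H_j$ is zero, and
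$$|H_j(x_J,x_I)|\le C_M\big(1+\Lambda d(x_I,x_J)/\ell_j\big)^{-M},$$
with $C_M$ independent of $\Lambda$. By Lemma \ref{net}(i), $(H_j)$ is local for the counting measures, and $\|H_j\|_0\preceq\Lambda^{-n-1}$. Fix $\Lambda$ so that $\|H_j\|_0\le1/2$. By Lemma \ref{series} and the binomial series, the matrices $N_j=(\Id+H_j)^{-1/2}$ form a local sequence. The functions
$$\omega_I=\sum_{J\in\cD_j}N_j(x_J,x_I)\,u_J,\qquad I\in\cD_j,$$
are orthonormal. They satisfy (\ref{localized}) because the $u_J$ do and $(N_j)$ is local.\qed

\section{Isomorphisms between Hardy spaces}

We say that the spaces $HF^{pq}_s(\Omega)$ and $f^{pq}_{s/n}$ correspond to each other, and that each corresponds to itself.

\begin{definition}
A bounded operator between two of the spaces $H^2(\Omega)$, $\ell^2(\cD)$ is \emph{admissible} if it and its adjoint extend to linear maps on the functions or sequences of polynomial growth, and these extensions are bounded between corresponding spaces for all $0<p,q<\infty$ and $s\in\R$.
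\end{definition}

The extensions are unique. Indeed, by Lemma \ref{classical}(iii) and (\ref{growth2}), each $f\in A^{-\infty}$ is a limit of functions of $A^\infty$ in some $HF^{22}_{s}$. Similarly, each sequence of polynomial growth is the limit of its finite sections in some $f^{22}_u$. Sums, products and adjoints of admissible operators are admissible. By uniqueness, any algebraic identity between them that holds on the Hilbert spaces holds on the whole scale.

For $k\ge0$, let $a_k$ be the increasing affine map of $[0,1)$ onto $[2^{-k-1},2^{-k})$. Define $L_k$ by $(L_kc)_{a_k(I)}=c_I$, the other entries being zero. The $L_k$ are admissible isometries of $\ell^2(\cD)$ with mutually orthogonal ranges.

\begin{lemma}\label{absorb}
If $P$ is an admissible orthogonal projection in $\ell^2(\cD)$, there is an admissible operator $S$ on $\ell^2(\cD)$ such that
$$S^*S=\Id,\qquad SS^*=\Id-L_0PL_0^*.$$
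\end{lemma}

We postpone the proof of the lemma and first deduce the following result, which also applies to the disc.

\begin{theorem}\label{model}
There is an admissible unitary operator $U_\Omega:H^2(\Omega)\to\ell^2(\cD)$. Its extension is an isomorphism from $HF^{pq}_s(\Omega)$ onto $f^{pq}_{s/n}$ for all $0<p,q<\infty$ and $s\in\R$.
\end{theorem}
\pf{Theorem \ref{model}}
Let $\psi$ and $\omega$ be the families of Propositions \ref{frame} and \ref{orthonormal}. By Theorem \ref{bounded},
$$V=V_\psi:H^2(\Omega)\to\ell^2(\cD),\qquad W=V_\omega^*:\ell^2(\cD)\to H^2(\Omega)$$
are admissible isometries. Hence $P_0=\Id-WW^*$ and $P=VP_0V^*$ are admissible orthogonal projections, and $VP_0=PV$. Let $S$ be the operator of Lemma \ref{absorb}, and define
$$U_\Omega=SW^*+L_0VP_0.$$
This operator is admissible.

The range of $L_0VP_0=L_0PV$ is orthogonal to the range of $S$. Therefore
$$U_\Omega^*U_\Omega=WS^*SW^*+P_0V^*VP_0=WW^*+P_0=\Id.$$
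Since $W^*W=\Id$ and $P_0W=0$, we also have
$$U_\Omega U_\Omega^*=SS^*+L_0VP_0V^*L_0^*=SS^*+L_0PL_0^*=\Id.$$
Both identities hold on the whole scale, so $U_\Omega^*$ is a bounded inverse of $U_\Omega$ on each space.\qed

\pf{Lemma \ref{absorb}}
Consider the operators, defined entry by entry,
$$P_\infty=\sum_{k\ge0}L_kPL_k^*,\qquad T=\sum_{k\ge0}L_{k+1}PL_k^*.$$
Fix $p,q,u$, write $\|\cdot\|$ for the quasinorm of $f^{pq}_u$, and put $\beta=2^{u+1/2-1/p}$. The intervals $[2^{-k-1},2^{-k})$ are disjoint, so a change of variables gives
$$\Big\|\sum_kL_kc^{(k)}\Big\|^p=\sum_k\beta^{(k+1)p}\|c^{(k)}\|^p.$$
Since $\sum_kL_kL_k^*$ is a coordinate projection, it follows that
$$\sum_k\beta^{(k+1)p}\|L_k^*c\|^p\le\|c\|^p.$$
Hence $P_\infty$, $T$ and $T^*=\sum_kL_kPL_{k+1}^*$ are bounded on $f^{pq}_u$, with bounds $\|P\|$, $\beta\|P\|$ and $\beta^{-1}\|P\|$ respectively. Thus $S=\Id-P_\infty+T$ is admissible.

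On $\ell^2(\cD)$, $P_\infty$ is an orthogonal projection, and
$$T=P_\infty TP_\infty,\qquad T^*T=P_\infty,\qquad TT^*=P_\infty-L_0PL_0^*.$$
These relations give the two identities in the statement.\qed

\pf{Theorem A}
Apply Theorem \ref{model} to $\Omega$ and to $\D$, and put $U=U_\D^*U_\Omega$. This operator is unitary from $H^2(\Omega)$ onto $H^2(\D)$. For all $p,q,s$ it is the composition of the isomorphisms
$$HF^{pq}_s(\Omega)\longrightarrow f^{pq}_{s/n}\longrightarrow HF^{pq}_{s/n}(\D).$$
This proves (i) and (iii), and the bijectivity on $A^{-\infty}$. Part (ii) is the case $q=2$, $s=0$, by Lemma \ref{hardy}.\qed

\medskip
We finish with some consequences. Let $A^p_\alpha$ be the Bergman space with weight $\delta^\alpha$, $\alpha>-1$. If $\Omega_1,\dots,\Omega_k$ are discs or domains as in Theorem A, let $H^p(\Omega_1\times\dots\times\Omega_k)$ be the closed span of the products $f_1(z_1)\cdots f_k(z_k)$, $f_i\in H^p(\Omega_i)$, in $L^p(\partial\Omega_1\times\dots\times\partial\Omega_k)$. For products of balls this is the usual Hardy space.

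\begin{corollary}\label{consequences}
\begin{itemize}
\item[(i)] For all $0<p<\infty$ and $\alpha>-1$, $U$ is an isomorphism from $A^p_\alpha(\Omega)$ onto $A^p_{(\alpha+1)/n-1}(\D)$.
\item[(ii)] If $\Omega=\B^n$, then $U$ is an isomorphism from $BMOA(\B^n)$ onto $BMOA(\D)$. For every $\gamma>0$ it is also an isomorphism from the holomorphic Lipschitz space $\Lambda_\gamma(\B^n)$ onto $\Lambda_{\gamma/n}(\D)$.
\item[(iii)] If $0<p<1$, then $H^p(\Omega)$ has a normalized unconditional basis, which is unique up to equivalence and permutation.
\item[(iv)] For $0<p<\infty$, $H^p(\Omega_1\times\dots\times\Omega_k)$ is isomorphic to $H^p(\D^k)$. For a fixed $0<p\le1$, two such spaces are isomorphic if and only if the products have the same number of factors.
\end{itemize}
\end{corollary}
\pf{Corollary \ref{consequences}}
Part (i) holds because $A^p_\alpha=HF^{pp}_{-(\alpha+1)/p}$.

Under the $H^2$ pairing, the dual of $H^1(\B^n)$ is $BMOA$, and for $0<p<1$ the dual of $H^p(\B^n)$ is $\Lambda_{n(1/p-1)}$ (see \cite{Zh}). The operator $U$ preserves this pairing, and (ii) follows.

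Part (iii) is known for the disc, by \cite{W2} and \cite{W3}, and it is invariant under isomorphisms.

For (iv), apply the operators of Theorem A in one variable at a time. By Fubini's theorem, their tensor product and its inverse are bounded for the $L^p$ quasinorms. The last assertion then follows from the theorems of \cite{Bo} and \cite{KLW} on polydiscs.\qed

\begin{remark}
{\bf 1.} The change of smoothness from $s$ to $s/n$ is forced. By Theorem \ref{model}, if $s>0$ the $l$-th singular value of the inclusion $HF^{22}_s(\Omega)\subset H^2(\Omega)$ is comparable to $l^{-s/n}$. So an isomorphism of $H^2(\Omega)$ onto $H^2(\D)$ can map $HF^{22}_s(\Omega)$ onto $HF^{22}_{s'}(\D)$ only if $s'=s/n$.

{\bf 2.} The exponent $p=\infty$ cannot be added to Theorem A. By (\ref{growth}) and integration along the normals, $A^\infty=\bigcap_sHF^{22}_s$, so $U$ maps $A^\infty(\Omega)$ onto $A^\infty(\D)$. If $U$ were also an isomorphism from $H^\infty(\B^n)$ onto $H^\infty(\D)$, it would map the ball algebra onto the disc algebra. This is impossible by \cite{MP}.
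\end{remark}

\end{document}
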